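\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A complete Morse Lemma for solutions of semilinear equations in $\R^2$ with Lipschitz nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the normal forms of a nonconstant solution of
$$-\Delta u=f(u)\quad\hbox{in }B_1\subset\R^2$$
at a degenerate critical point, when $f$ is only locally Lipschitz. Up to an additive constant they are $\re(z^n)$, $\pm y^2\pm x^q$ and $\pm y^2$, and all of them occur. The main point is that a degeneracy of infinite order forces a real analytic curve of critical points, although $u$ need not be analytic. It follows that the critical set is a locally finite union of points and analytic curves, and that $u$ satisfies a \L ojasiewicz inequality.
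\end{abstract}

\section{Introduction and statement of the main results}

By the Morse Lemma, near a nondegenerate critical point a smooth function of two variables can be written as a constant plus $\pm X^2\pm Y^2$. No such list exists for degenerate critical points of arbitrary smooth functions. We show that there is one for the solutions $u\in C^2(B_1)$ of
\begin{equation}\label{P}
-\Delta u=f(u)\quad\hbox{in }B_1 .
\end{equation}
Here $B_r$ is the disc of radius $r$ centered at $0$ in $\R^2=\C$, and $z=x+iy$. If $0$ is a degenerate critical point, a rotation gives
\begin{equation}\label{rot}
u_{xx}(0)=u_{xy}(0)=0,\qquad u_{yy}(0)=-f(u(0)).
\end{equation}

This problem was studied by Grossi \cite{G} for $f\in C^\infty$. Let $n-1$ be the order of vanishing of $u_x$ at $0$. At a degenerate maximum point, Theorem 1.2 of \cite{G} shows that $u_{yy}(0)<0$ and describes the Taylor expansion of $u$ up to an order which is at most $2n-2$. Saddle points are treated there as well, and the leading terms at an isolated stagnation point of a steady Euler flow had been found by Nadirashvili \cite[Theorem 1.3]{N}. These expansions do not give a normal form. In general they do not even decide whether the point is isolated, or whether it is a maximum (Example \ref{ex1}).

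Our main result gives the normal form in every case.

\begin{theorem}[Morse Lemma for degenerate critical points]\label{T1}
Let $f$ be locally Lipschitz, let $u$ be a nonconstant solution to \eqref{P}, and let $0$ be a degenerate critical point of $u$. Set $\sigma=-\sgn f(u(0))$. Then there are $C^1$ coordinates $(X,Y)$ centered at $0$ in which one of the following holds.
\begin{itemize}
\item[$i)$] $\sigma=0$ and $u=u(0)+\re\big((X+iY)^n\big)$ for an integer $n\ge3$.
\item[$ii)$] $\sigma\ne0$ and $u=u(0)+\sigma Y^2\pm X^q$ for an integer $q\ge3$.
\item[$iii)$] $\sigma\ne0$ and $u=u(0)+\sigma Y^2$. The critical set $\{Y=0\}$ is a regular real analytic curve in the original variables.
\end{itemize}
If $f\in C^\infty$, the coordinates in $ii)$ and $iii)$ are $C^\infty$.
\end{theorem}

In particular, at a degenerate maximum point either $u=u(0)-Y^2-X^{2j}$ with $j\ge2$, or $u=u(0)-Y^2$.

Let us explain what is new here. Case $i)$ is a classical consequence of the Hartman--Wintner theorem \cite{HW}. If $\sigma\ne0$, the splitting lemma (see \cite{GM}) gives $u=u(0)+\sigma Y^2+h(x)$. When $f$ is \emph{analytic} so is $h$, and $ii)$ or $iii)$ follows at once. Analyticity is assumed in the description of the critical set by Arango and G\'omez \cite{AG}, and in later work on critical curves such as \cite{ABM,DLY,EHSX}. Without it one has to exclude that $h$ vanishes to infinite order without being zero. Unique continuation does not apply directly, since $h$ is the restriction of $u$ to a curve, and the formal curve of critical points could be a divergent series. We prove that this series converges. To our knowledge this is new even for $f\in C^\infty$. The analyticity of level curves for nonanalytic $f$ is known from \cite{N} and Koch--Nadirashvili \cite{KoN}, but at points where $\nabla u\neq0$.

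Theorem \ref{T1} comes from a more precise statement in the original variables. Let $\mathcal A$ be the set of germs at $0\in\R$ of real analytic functions $\gamma$ with $\gamma(0)=\gamma'(0)=0$. In the next theorem a solution is a germ at $0$ of a $C^2$ solution to $-\Delta u=f(u)$.

\begin{theorem}[Expansion at a degenerate critical point]\label{T2}
Let $f$ be locally Lipschitz and $f(u_0)\ne0$.
\begin{itemize}
\item[$i)$] For every $\gamma\in\mathcal A$ there is a unique solution $v_\gamma$ such that $v_\gamma=u_0$ and $\nabla v_\gamma=0$ on the curve $y=\gamma(x)$.
\item[$ii)$] Let $u$ be a solution with $u(0)=u_0$ and $\nabla u(0)=0$ which satisfies \eqref{rot}. Then either $u=v_\gamma$ for some $\gamma\in\mathcal A$, or there are an integer $q\ge3$, a real $A\ne0$ and a polynomial $\gamma\in\mathcal A$ of degree less than $q$ such that
\begin{equation}\label{exp}
u=v_\gamma+A\re(z^q)+\mathcal R,\qquad \mathcal R(0)=0,\quad\nabla\mathcal R=o(|z|^{q-1}).
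\end{equation}
\item[$iii)$] For all $\gamma\in\mathcal A$, $q\ge3$ and $A\ne0$ there is a solution satisfying \eqref{exp}.
\end{itemize}
\end{theorem}

The integer $q$ is the same in the two theorems, and the sign of $X^q$ is that of $A$. Every $n\ge3$ occurs as well (Remark \ref{alln}), so the list in Theorem \ref{T1} cannot be shortened.

Some properties of analytic functions now extend to all solutions.

\begin{corollary}\label{C1}
Let $f$ be locally Lipschitz and let $u\in C^2(\Omega)$ be a nonconstant solution to $-\Delta u=f(u)$ in a connected open set $\Omega\subset\R^2$. Then the critical set of $u$ is a locally finite disjoint union of points and of properly embedded real analytic curves without end points. Near every critical point $z_0$ we have
\begin{equation}\label{loj}
|\nabla u|\ge c\,|u-u(z_0)|^{1-1/q}
\end{equation}
for some $c>0$ and some integer $q\ge2$.
\end{corollary}

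The next result removes the analyticity of $f$ from the structure theorem of \cite{AG}, in the case of positive solutions.

\begin{corollary}\label{C2}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain and let $f$ be locally Lipschitz with $f(0)\ge0$. Let $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfy
$$-\Delta u=f(u),\quad u>0\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega .$$
Then the critical set of $u$ consists of finitely many points and finitely many disjoint analytic Jordan curves. If $\Omega$ is simply connected and $f\ge0$, then $u$ has finitely many critical points.
\end{corollary}

\begin{remark}
The Lipschitz condition cannot be replaced by a H\"older condition of any exponent $\tau<1$. For $p=2/(1-\tau)$ the function $u=(y_+)^p$ solves $\Delta u=p(p-1)(u_+)^\tau$, and its critical set is a half plane. Nor can we allow $f$ to depend smoothly on the point. For $u=-y^2+e^{-1/x^2}\sin(1/x)$ the function $-\Delta u$ is smooth and positive near $0$, and isolated critical points accumulate at $0$.
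\end{remark}

The proof of Theorem \ref{T2} builds $\gamma$ one monomial at a time. If $u-v_\gamma$ vanishes to order $k+1$, its leading term is a combination of $\re(z^{k+1})$ and $\im(z^{k+1})$. The second is removed by adding a multiple of $x^k$ to $\gamma$. If the first is present we have \eqref{exp}. The difficulty is to prove convergence when it is never present. A Schwarz lemma bounds the new coefficient in terms of $u-v_\gamma$ on a disc, but a Cauchy--Kovalevskaya theorem would return the next $v_\gamma$ only on a disc which is smaller by a fixed factor. We therefore solve the Cauchy problem \emph{with no loss of domain} (Proposition \ref{cauchy}), and we compute the effect of the new monomial up to a relative error $O(1/k)$ and a quadratic term (Proposition \ref{comp}). A summable reduction of the radii then makes the errors decay.

For the Cauchy problem we use two classical tools: a partial hodograph transform, as in \cite{KN,N,KoN}, and complex characteristics, which go back to Lewy \cite{L} (see also \cite{Ga,N}). Only the variable along the level curves is made complex, so $f$ is never evaluated off the real line.

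Section \ref{s2} collects the linear results that we need. In Section \ref{s3} we study the Cauchy problem. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s4}. Section \ref{s5} contains the proofs of the corollaries and two examples related to \cite{G}.

\section{Known results}\label{s2}

We write $W_z=\frac12(W_x-iW_y)$. In this section $W$ is real valued.

\begin{theorem}[Hartman--Wintner]\label{HW}
Let $\Omega\subset\C$ be open and connected, and let $W\in C^2(\Omega)$ satisfy $|\Delta W|\le K|W|$ with $K$ locally bounded. If $W(z_0)=0$ and $W\not\equiv0$, there are an integer $k\ge0$ and $c\in\C\setminus\{0\}$ such that $W_z=c(z-z_0)^k+o(|z-z_0|^k)$.
\end{theorem}
\begin{proof}
See \cite{HW}.
\end{proof}

This applies to the difference of two solutions to \eqref{P}. In particular, two solutions in a connected open set coincide if they agree, together with their gradients, on an arc.

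\begin{lemma}\label{int}
Let $0<\delta<R\le1$ and let $W\in C^2(B_R)$ satisfy $|\Delta W|\le|W|$. Then, with an absolute constant $C$,
$$\|\nabla W\|_{C^{0,1/2}(B_{R-\delta})}\le C\delta^{-5/2}\|W\|_{L^2(B_R)}.$$
\end{lemma}
\begin{proof}
Apply the interior $W^{2,p}$ estimates \cite[Theorem 9.11]{GT}, with $p=2$ and then $p=4$, and the Sobolev embeddings, on discs of radius $\delta$ rescaled to unit size.
\end{proof}

The last result is a form of the Schwarz lemma. The argument by Fourier series is standard. We include it because the dependence on $k$ is essential. Set
$$[h]_r=\Big(\frac1{2\pi}\int_0^{2\pi}|h(re^{it})|^2dt\Big)^{1/2}.$$

\begin{lemma}\label{schwarz}
Let $R\le1$, $\eta\le\frac12$ and $k\ge1$. Let $W\in C^2(B_R)\cap C^1(\overline B_R)$ satisfy $|\Delta W|\le2\eta|W|$, $W(0)=0$ and $\omega:=W_z=cz^k+o(|z|^k)$ with $c\in\C$. Then for $0<r\le R$
$$[\omega-cz^k]_r\le\Big(1+\frac{2\eta}k\Big)\Big(\frac rR\Big)^k[\omega]_R,\qquad |c|R^k\le2[\omega]_R,\qquad [W]_r\le2[\omega]_R .$$
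\end{lemma}
\begin{proof}
Let $K=\sup_{0<r\le R}r^{-k}[\omega]_r<\infty$. Then $|c|\le K$, and $[W]_r\le2Kr^{k+1}/(k+1)$ because $|W_r|\le2|\omega|$. In polar coordinates $\omega_r+\frac ir\omega_t=F$, where $F=\frac12e^{-it}\Delta W$. So the Fourier coefficients satisfy $(r^{-j}\omega_j)'=r^{-j}F_j$. Put $I_j=\int_0^Rr^{-k}|F_j(r)|\,dr$. By Minkowski's inequality,
$$\Big(\sum_jI_j^2\Big)^{1/2}\le\int_0^Rr^{-k}[F]_r\,dr\le\frac{\eta K}k .$$
For $j\ge k$, integration from $r$ to $R$ gives $r^{-k}|\omega_j(r)|\le R^{-k}|\omega_j(R)|+I_j$. Integration from $0$ to $r$ gives $r^{-k}|\omega_j(r)|\le I_j$ for $j<k$, and $|r^{-k}\omega_k(r)-c|\le I_k$. Hence
$$r^{-k}\max\big\{[\omega]_r,[\omega-cz^k]_r\big\}\le R^{-k}[\omega]_R+\frac{\eta K}k .$$
It follows that $K\le2R^{-k}[\omega]_R$, and this gives the three inequalities.
\end{proof}

\section{Solutions with a prescribed curve of critical points}\label{s3}

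From now on $\eta>0$ is a small absolute constant, which we decrease finitely many times. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants independent of $\eta$. We consider the normalized equation $\Delta v=g(v)$, where
\begin{equation}\label{g}
g(0)=1,\qquad|g-1|\le\eta,\qquad |g(t)-g(t')|\le\eta|t-t'|\quad\hbox{on }\R.
\end{equation}

For $\gamma$ holomorphic near $\overline B_R$ let $\|\gamma\|_R=\sum_{j=0}^3\sup_{B_R}|\gamma^{(j)}|$. We call $(\gamma,R)$ \emph{admissible} if $\frac12\le R\le1$, $\gamma$ is real on the real axis, $\gamma(0)=\gamma'(0)=0$ and $\|\gamma\|_R\le\eta$. Then
$$\Gamma(w)=w+i\gamma(w)$$
is conformal and bi-Lipschitz on $\overline B_R$, and it maps $(-R,R)$ onto the graph of $\gamma$.

\begin{proposition}\label{cauchy}
If $(\gamma,R)$ is admissible, there is a unique $v\in C^2(\Gamma(B_R))$ such that
$$\Delta v=g(v)\quad\hbox{in }\Gamma(B_R),\qquad v=|\nabla v|=0\quad\hbox{on }\Gamma((-R,R)).$$
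Moreover $v$ is $C^1$ up to the boundary.
\end{proposition}

\begin{proof}
Uniqueness follows from Theorem \ref{HW}. On $I=[-2,2]$ define $\phi$ and $m$ by
$$\phi'(s)=\frac s{g(\phi(s))},\quad\phi(0)=0,\qquad m(s)=\frac1{g(\phi(s))}.$$
Then $m$ is Lipschitz and, almost everywhere,
\begin{equation}\label{m}
|m-1|+|m'|\le C\eta,\qquad|(1/m)'|\le2\eta|s| .
\end{equation}
We label the level curves by $v=\phi(s)$. The unknowns will be $P=(v_y+iv_x)/s$ and $Q=(v_y-iv_x)/s$, regarded as functions of $(x,s)$. In this proof $x$ is a \emph{complex} variable, $\nabla$ is the real differential in $x\in\C=\R^2$, measured in the operator norm, and $\partial,\bar\partial$ are the Wirtinger derivatives in $x$.

Let $\theta=\arctan\gamma'$ on $\overline B_R$. We extend it to $\C$ by a bounded linear extension operator for $C^2$ functions, and symmetrize so that $\theta(\bar x)=\overline{\theta(x)}$. The norm of this operator is bounded uniformly in $R$. Thus $|\theta|,|\nabla\theta|,|\nabla^2\theta|\le L:=C_0\eta$ with an absolute $C_0\ge1$.

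\medskip\noindent{\bf Step 1: a system on $\C\times I$.}
Let $\mathcal K$ be the set of pairs $(a,b)$ of functions $\C\times I\to\C$, Lipschitz in $s$ and $C^{1,1}$ in $x$, such that $a(\cdot,0)=-i\theta$, $b(\cdot,0)=i\theta$ and
\begin{equation}\label{K}
|\partial_sc|\le20L,\qquad|\nabla c|,\ |\nabla^2c|\le L(1+|s|)\qquad\hbox{for }c=a,b .
\end{equation}
It contains $(-i\theta,i\theta)$, and it is complete for the distance $\sup_{s\neq0}|s|^{-1}\max\{|a-\hat a|,|b-\hat b|\}$. The interpolation inequality $\|\nabla h\|_\infty^2\le C\|h\|_\infty\|\nabla^2h\|_\infty$ on $\C$ gives
\begin{equation}\label{half}
|\nabla c(x,s)-\nabla c(x,s')|\le C\eta|s-s'|^{1/2}\qquad\hbox{for }c=a,b.
\end{equation}
Given $(a,b)\in\mathcal K$, set
$$P=e^a,\qquad Q=e^b,\qquad V_1=-\frac{im}Q,\qquad V_2=\frac{im}P .$$
Let $\xi_j(\tau;x,s)$ solve $\partial_\tau\xi_j=V_j(\xi_j,\tau)$ with $\xi_j=x$ at $\tau=s$. We call the curves $\tau\mapsto(\xi_j,\tau)$ the $j$-characteristics, and we denote by $D_j$ the derivative along them. Since $V_j$ and $\nabla V_j$ are continuous, $\xi_j$ is $C^1$ in all its variables. By Gronwall's lemma,
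\begin{equation}\label{flow}
|\nabla\xi_j-\mathrm{Id}|+|\nabla^2\xi_j|\le C\eta|\tau-s| .
\end{equation}
Define $T(a,b)=(\tilde a,\tilde b)$ by
$$\tilde a=\log\int_0^1e^{c_\lambda}d\lambda,\qquad c_\lambda(x,s)=-b\big(\xi_1(\lambda s;x,s),\lambda s\big),$$
and by the same formula for $\tilde b$, with $a,\xi_2$ in place of $b,\xi_1$. All the exponents are $O(\eta)$, and we take the principal logarithm.

We claim that $T(\mathcal K)\subset\mathcal K$. Clearly $\tilde a(\cdot,0)=-i\theta$. By \eqref{K}--\eqref{flow},
$$|c_\lambda+i\theta|\le C\eta|s|,\qquad|\nabla c_\lambda+i\nabla\theta|\le C\eta|s|^{1/2},$$
$$|\nabla c_\lambda|,\ |\nabla^2c_\lambda|\le L(1+\lambda|s|)(1+C\eta|s|).$$
The weights $\mu_\lambda=e^{c_\lambda-\tilde a}$ therefore satisfy $\int_0^1\mu_\lambda d\lambda=1$ and $|\mu_\lambda-1|\le C\eta|s|$. We have
$$\nabla\tilde a=\int_0^1\mu_\lambda\nabla c_\lambda\,d\lambda,\qquad
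\nabla^2\tilde a=\int_0^1\mu_\lambda\big(\nabla^2c_\lambda+(\nabla c_\lambda-\nabla\tilde a)^{\otimes2}\big)d\lambda .$$
The quadratic term is $O(\eta^2|s|)$. So both expressions are bounded by $L(1+\frac12|s|+C\eta|s|)\le L(1+|s|)$. Next, the derivative of $\xi_1(\lambda s;x,s)$ in $s$ is $\lambda V_1(\xi_1,\lambda s)-\nabla\xi_1\,V_1(x,s)$, which has modulus at most $3$. Hence $|\partial_sc_\lambda|\le(20\lambda+9)L$ and $|\partial_s\tilde a|\le19L(1+C\eta)\le20L$. The same holds for $\tilde b$, and the claim follows.

Now let $(\hat a,\hat b)$ belong to the class defined by a second admissible pair $(\hat\gamma,R)$, possibly equal to the first. Suppose that
$$|a-\hat a|,\ |b-\hat b|\le\nu+d|s|$$
for some $\nu,d\ge0$. Gronwall's lemma gives $|\xi_j-\hat\xi_j|\le C(\nu+d)|\tau-s|$, so that
$$|c_\lambda-\hat c_\lambda|\le\nu+\lambda d|s|+C\eta(\nu+d)|s| .$$
Along the segment from $c_\lambda$ to $\hat c_\lambda$ the weights are still $1+O(\eta|s|)$. Hence the components of the two images differ by at most
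\begin{equation}\label{contr}
(1+C\eta|s|)\Big(\nu+\frac d2|s|+C\eta(\nu+d)|s|\Big)\le\nu+\frac{3d+\nu}4|s| .
\end{equation}
Taking $\hat\gamma=\gamma$ and $\nu=0$, we see that $T$ is a contraction. From now on $(a,b)$ is its fixed point. For general $\hat\gamma$ we take $d=\nu=\|\theta-\hat\theta\|_\infty$ and iterate \eqref{contr}, starting from $(-i\theta,i\theta)$ and $(-i\hat\theta,i\hat\theta)$. We find that the two fixed points satisfy
\begin{equation}\label{stab}
|P-\hat P|+|Q-\hat Q|+|\xi_j-\hat\xi_j|\le C\|\gamma-\hat\gamma\|_R .
\end{equation}

The fixed point equation reads $sP(x,s)=\int_0^sQ(\xi_1(\tau;x,s),\tau)^{-1}d\tau$, and similarly for $sQ$. So $sP$ and $sQ$ are $C^1$, and
\begin{equation}\label{sys}
D_1(sP)=\frac1Q,\qquad D_2(sQ)=\frac1P .
\end{equation}
The map $T$ commutes with $(a,b)\mapsto\big(\overline{b(\bar x,s)},\overline{a(\bar x,s)}\big)$. Therefore $Q(x,s)=\overline{P(\bar x,s)}$.

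\medskip\noindent{\bf Step 2: the domain of determinacy.}
Let $\alpha(x,s)=\xi_1(0;x,s)$ and $\beta(x,s)=\xi_2(0;x,s)=\overline{\alpha(\bar x,s)}$. Then
\begin{equation}\label{ab}
\|\alpha-(x+is)\|_{C^{1,1}(\C\times I)}+\|\beta-(x-is)\|_{C^{1,1}(\C\times I)}\le C\eta .
\end{equation}
Indeed, \eqref{flow} controls the derivatives in $x$. It also shows that $\alpha_s=-\nabla\alpha\,V_1=i+O(\eta)$ is $C\eta$-Lipschitz in $x$. Thus $\nabla\alpha$ is $C\eta$-Lipschitz in $s$, and by \eqref{m} and \eqref{K} so is $\alpha_s$.

For $0<r\le R$ set
$$M_r=\{(x,s)\in\C\times I:\ |\alpha|<r,\ |\beta|<r\}.$$
By \eqref{ab} this is an open subset of $\{|s|<\frac32\}$. We claim that
\begin{equation}\label{dom}
\hbox{both characteristic arcs from a point of $M_r$ to $\{s=0\}$ lie in $M_r$.}
\end{equation}
Along the $2$-characteristic through $(x,s)\in M_r$ the function $\beta$ is constant. Let $p(\tau)$ be the value of $\alpha$ on it, so that $p(0)=\beta(x,s)$ and $p(s)=\alpha(x,s)$. We have $p'=\nabla\alpha\,(V_2-V_1)=2i+O(\eta)$, $|p''|\le C\eta$ and $|p|\le C$. Hence
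$$(|p|^2)''=2|p'|^2+2\re(\bar pp'')>0\quad\hbox{almost everywhere}.$$
So $|p|^2$ is convex, and $|p|<r$ between $0$ and $s$. The other family is symmetric, and \eqref{dom} is proved.

\medskip\noindent{\bf Step 3: $P,Q,\alpha,\beta$ are holomorphic in $x$ on $M_R$.}
Let $\Lambda$ be the least constant such that $|\bar\partial a|,|\bar\partial b|\le\Lambda|s|^{1/2}$ on $M_R$. It is finite by \eqref{K} and \eqref{half}, because $\bar\partial a$ and $\bar\partial b$ vanish at $(\alpha,0)$ and $|x-\alpha|\le2|s|$. Let $(x,s)\in M_R$ and let $\tau$ lie between $0$ and $s$. We have
$$\partial_\tau\bar\partial\xi_j=\partial V_j\,\bar\partial\xi_j+\bar\partial V_j\,\overline{\partial\xi_j},\qquad\bar\partial\xi_j=0\ \hbox{ at }\tau=s .$$
By \eqref{dom} this gives $|\bar\partial\xi_j|\le C\Lambda|s|^{1/2}$. Therefore
$$|\bar\partial c_\lambda|\le|\bar\partial b|\,|\partial\xi_1|+|\partial b|\,|\bar\partial\xi_1|\le(\lambda^{1/2}+C\eta)\Lambda|s|^{1/2}.$$
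Since $\bar\partial a=\int_0^1\mu_\lambda\bar\partial c_\lambda\,d\lambda$, and likewise for $b$, we obtain $\Lambda\le(\frac23+C\eta)\Lambda$. Thus $\Lambda=0$, and also $\bar\partial\alpha=\bar\partial\beta=0$.

\medskip\noindent{\bf Step 4: construction of $v$.}
On $M_R$ define
$$Z=\alpha+i\gamma(\alpha)=\Gamma(\alpha),\qquad\zeta=\beta-i\gamma(\beta),$$
so that $\zeta(x,s)=\overline{Z(\bar x,s)}$ and $D_1Z=D_2\zeta=0$. On $C^1$ functions which are holomorphic in $x$ we have $D_j=\partial_s+V_j\partial_x$. By Cauchy's formula the $x$-derivatives of such functions are again $C^1$. For $s\ne0$, \eqref{sys} becomes
$$QP_s-imP_x=\frac{1-PQ}s=PQ_s+imQ_x .$$
Hence $J=2Q/(P+Q)$ satisfies
$$J_s=-\frac{2im(P+Q)_x}{(P+Q)^2}=-(V_1J)_x,\qquad\hbox{that is,}\quad D_1J=-(V_1)_xJ .$$
Differentiating $D_1Z=0$, we see that $Z_x$ solves the same linear equation. At $s=0$ we have $J=1+i\tan\theta=1+i\gamma'=Z_x$. By \eqref{dom}, $Z_x=J$ on $M_R$. Using $D_1Z=0$ and the symmetry we get
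$$dZ=\frac{2Q\,dx+2im\,ds}{P+Q},\qquad d\zeta=\frac{2P\,dx-2im\,ds}{P+Q}.$$
Since $Z+\zeta=2x$ at $s=0$, it follows that
\begin{equation}\label{id}
Z+\zeta=2x,\qquad P\,dZ-Q\,d\zeta=2im\,ds\qquad\hbox{on }M_R.
\end{equation}
In particular $D_1\zeta=-2im/Q$ and $D_2Z=2im/P$, and \eqref{sys} can be written as
\begin{equation}\label{sys2}
D_1(sP)=\frac i{2m}D_1\zeta,\qquad D_2(sQ)=-\frac i{2m}D_2Z .
\end{equation}

Let $\Sigma=M_R\cap(\R\times I)$. There $\beta=\bar\alpha$ and $\zeta=\bar Z$. By \eqref{ab}, the restriction of $\alpha$ to $\R\times I$ is $C^1$-close to $x+is$. So it is bi-Lipschitz and its image contains $\overline B_1$. Hence $Z$ is a $C^1$ diffeomorphism of $\Sigma$ onto $\Gamma(B_R)$, and we define
$$v(Z(x,s))=\phi(s)\qquad\hbox{for }(x,s)\in\Sigma .$$
Since $d\phi=sm\,ds$, \eqref{id} gives
\begin{equation}\label{grad}
2i\,v_z(Z(x,s))=sP(x,s)\qquad\hbox{on }\Sigma .
\end{equation}
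Thus $v$ is $C^2$, it is $C^1$ up to the boundary, and $v=|\nabla v|=0$ on the graph of $\gamma$. For functions holomorphic in $x$, the operator $\partial_s+V_1\partial_x$ can be computed from their restrictions to $\Sigma$. Applying it to \eqref{grad} and using \eqref{sys2}, we get $2iv_{z\bar z}D_1\zeta=\frac i{2m}D_1\zeta$. This is $\Delta v=1/m=g(v)$.
\end{proof}

By uniqueness, decreasing $R$ only restricts $v$. Differentiating $\nabla v(x,\gamma(x))=0$ and using the equation, we also have
\begin{equation}\label{hess}
v_{xx}(0)=v_{xy}(0)=0,\qquad v_{yy}(0)=1 .
\end{equation}

We now compare the solutions $v,\hat v$ given by two admissible pairs $(\gamma,R)$, $(\hat\gamma,R)$. Set
$$\psi=\hat\gamma-\gamma,\qquad\kappa=\|\psi\|_R,\qquad G(w)=\int_0^w\psi .$$
If $|w|<R-2\kappa$, the map $t\mapsto\Gamma(w)-i\hat\gamma(t)$ is a contraction of the disc $|t-w|\le2\kappa$. Its fixed point is $\hat w=\hat\Gamma^{-1}(\Gamma(w))$. Since $\Gamma(\hat w)-\Gamma(w)=-i\psi(\hat w)$, we have
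\begin{equation}\label{inv}
|\hat w-w|\le2\kappa,\qquad\hat w-w=-\frac{i\psi(w)}{\Gamma'(w)}+O(\kappa^2).
\end{equation}

\begin{proposition}\label{comp}
There is an absolute constant $C_1\ge2$ such that, if $0<r\le R-C_1\kappa$, then for all $w\in B_r$
$$\Big|\Gamma'(w)\,(\hat v-v)_z(\Gamma(w))-\frac i2\psi(w)\Big|\le C\Big(\eta\sup_{B_R}|G|+\kappa^2\Big).$$
\end{proposition}

\begin{proof}
A hat marks the objects built from $\hat\gamma$. For $(x,s)\in M_r$ put
$$\hat x=\hat\xi_1\big(s;\hat\Gamma^{-1}(\Gamma(\alpha(x,s))),0\big).$$
By \eqref{stab} and \eqref{inv}, $|\hat x-x|\le C\kappa$, and $(\hat x,s)\in\hat M_R$ if $C_1$ is large. The map $(x,s)\mapsto(\hat x,s)$ is $C^1$, it sends $1$-characteristics to $1$-characteristics, and $\hat Z(\hat x,s)=Z(x,s)$. Unless other arguments are shown, $\hat P,\hat Q,\hat\zeta$ are evaluated at $(\hat x,s)$, and so are functions on $M_r$. Set
$$E=\hat\zeta-\zeta=2(\hat x-x),\qquad H=s(\hat P-P)-\frac i{2m}E,\qquad S=\sup_{M_r}|sE| .$$
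The functions $E$, $\hat P-P$ and $\hat Q-Q$ are $O(\kappa)$.

By \eqref{sys2}, $D_1H=-\frac i2(1/m)'E$ almost everywhere on each $1$-characteristic. So $|D_1H|\le\eta S$ by \eqref{m}. At $s=0$ we have $H=-i(\hat x-x)$, which is computed in \eqref{inv}. Using \eqref{dom} we obtain
\begin{equation}\label{H}
H=-\frac{\psi(\alpha)}{\Gamma'(\alpha)}+O(\eta S+\kappa^2)\qquad\hbox{on }M_r .
\end{equation}

We estimate $S$ along the $2$-characteristics. By \eqref{id}, $\hat P\,dZ-\hat Q\,d\hat\zeta=P\,dZ-Q\,d\zeta$. Since $D_2\zeta=0$, this gives $\hat QD_2E=(\hat P-P)D_2Z$. By \eqref{sys2},
$$D_2(sQE)=\Big(\frac Q{\hat Q}\,s(\hat P-P)-\frac i{2m}E\Big)D_2Z=\big(H+O(\kappa^2)\big)D_2Z .$$
Now $D_2Z=\Gamma'(\alpha)D_2\alpha$ is bounded, so \eqref{H} yields $D_2\big(sQE+G(\alpha)\big)=O(\eta S+\kappa^2)$. Integrating from $s=0$,
$$sQE=G(\beta)-G(\alpha)+O(\eta S+\kappa^2).$$
For small $\eta$ we conclude that
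\begin{equation}\label{S}
S\le C\Big(\sup_{B_R}|G|+\kappa^2\Big).
\end{equation}

Finally fix $w\in B_r$. Let $(x,s)\in\Sigma$ and $(x',s')\in\hat\Sigma$ be the points with $Z(x,s)=\hat Z(x',s')=\Gamma(w)$. By \eqref{stab} and \eqref{inv}, both $\hat\alpha(x,s)$ and $\hat\alpha(x',s')$ equal $w+O(\kappa)$. Since $\hat\alpha$ is bi-Lipschitz on $\R\times I$, we get $|s'-s|\le C\kappa$. The points $(x',s')$ and $(\hat x,s)$ lie on the same $1$-characteristic of the second solution, and by \eqref{dom} the arc between them is in $\hat M_R$. We integrate the first equation of \eqref{sys2} on this arc. Since $\hat\zeta(x',s')=\overline{\Gamma(w)}=\zeta(x,s)$, we find
$$s'\hat P(x',s')-s\hat P(\hat x,s)=-\frac i{2m(s)}E(x,s)+O(\kappa^2).$$
By \eqref{grad}, $2i(\hat v-v)_z(\Gamma(w))=H(x,s)+O(\kappa^2)$. The claim follows from \eqref{H} and \eqref{S}.
\end{proof}

At the origin the leading term of the difference is known exactly.

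\begin{lemma}\label{contact}
If $\hat\gamma-\gamma=tx^k$ with $t\in\R$ and $k\ge2$, then $(\hat v-v)_z=\frac i2tz^k+o(|z|^k)$ as $z\to0$.
\end{lemma}
\begin{proof}
We may assume $t\ne0$. The function $\hat v_z$ vanishes on the graph of $\hat\gamma$, and $\partial_y\hat v_z(0)=-\frac i2$ by \eqref{hess}. So at the points $z=x+i\gamma(x)=x+o(x)$, with $x$ real, we have
$$(\hat v-v)_z=\hat v_z=\frac i2tx^k+o(x^k).$$
This identifies the exponent and the coefficient given by Theorem \ref{HW} for $W=\hat v-v$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s4}

The main step is the following proposition.

\begin{proposition}\label{main}
There are absolute constants $\eta,\e>0$ with the following property. Let $g$ satisfy \eqref{g} and $|g-1|\le\e$. Let $u\in C^2(B_2)$ satisfy
$$\Delta u=g(u),\qquad u=\frac{y^2}2+o(|z|^2)\ \hbox{ as }z\to0,\qquad\Big|\nabla\Big(u-\frac{y^2}2\Big)\Big|\le\e\ \hbox{ in }B_2 .$$
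Then one of the following holds.
\begin{itemize}
\item[$a)$] There are an integer $k\ge2$, a real $c\ne0$ and an admissible pair $(\gamma,R)$, with $\gamma$ a polynomial of degree at most $k$, whose solution $v$ satisfies $(u-v)_z=cz^k+o(|z|^k)$.
\item[$b)$] There is $\gamma\in\mathcal A$ such that $\nabla u=0$ on the graph of $\gamma$ near $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that $a)$ fails. For $k\ge2$ set
$$\delta_k=\frac1{4k^{3/2}},\qquad R_k=\prod_{j=2}^{k-1}(1-\delta_j),\qquad\e_k=\e\prod_{j=2}^{k-1}\Big(1-\frac1{16\sqrt j}\Big).$$
Then $\frac12\le R_k\le1$, and
\begin{equation}\label{dec}
\e_k\le C\e\,e^{-\sqrt k/8}.
\end{equation}
We construct by induction real polynomials $\gamma_k=\sum_{j=2}^{k-1}t_jx^j$ with
\begin{equation}\label{I1}
|t_j|R_j^j\le4\e_j .
\end{equation}
This bound gives $\|t_jx^j\|_{R_j}\le Cj^3\e_j$, and by \eqref{dec} the sum of these numbers is less than $\eta$ if $\e$ is small. So $(\gamma_k,R_k)$ is admissible, and so is $(\gamma_{k+1},R_k)$ once $t_k$ satisfies \eqref{I1}. Let $\Gamma_k$ and $v_k$ be the map and the solution associated with $\gamma_k$. On $\overline B_{R_k}$ set
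$$W_k=(u-v_k)\circ\Gamma_k,\qquad\omega_k=\partial_wW_k=\Gamma_k'\cdot\big((u-v_k)_z\circ\Gamma_k\big).$$
Note that $W_k(0)=0$ and $|\Delta W_k|\le\eta|\Gamma_k'|^2|W_k|\le2\eta|W_k|$. Besides \eqref{I1} for $j<k$, the induction hypothesis is
\begin{equation}\label{I2}
(u-v_k)_z=o(|z|^{k-1}),\qquad[\omega_k]_{R_k}\le\e_k .
\end{equation}

For $k=2$ we have $\gamma_2=0$ and $R_2=1$. By uniqueness $v_2=v_2(y)$ is the solution to $v''=g(v)$, $v(0)=v'(0)=0$. So $|v_2'-y|\le\e$ for $|y|\le1$, and \eqref{I2} holds. Assume now that the hypothesis holds for some $k\ge2$.

\medskip\noindent{\bf The new coefficient.}
By Theorem \ref{HW}, $(u-v_k)_z=c_kz^k+o(|z|^k)$ for some $c_k\in\C$, possibly zero. Since $\Gamma_k(0)=0$ and $\Gamma_k'(0)=1$, we also have $\omega_k=c_kw^k+o(|w|^k)$. Put $t_k=2\im c_k$. Lemma \ref{schwarz} gives \eqref{I1} for $j=k$, and Lemma \ref{contact} gives
$$(u-v_{k+1})_z=(\re c_k)z^k+o(|z|^k).$$
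Since $a)$ fails, $\re c_k=0$. Hence $c_k=\frac i2t_k$, and the first part of \eqref{I2} holds for $k+1$.

\medskip\noindent{\bf The new error.}
We apply Proposition \ref{comp} to $(\gamma_k,R_k)$ and $(\gamma_{k+1},R_k)$. Here
$$\frac i2\psi=c_kw^k,\qquad\kappa\le Ck^3\e_k,\qquad\sup_{B_{R_k}}|G|\le\frac{4\e_k}k .$$
Take $r=(1-\delta_k/2)R_k$, so that $R_k-r=r-R_{k+1}\ge\delta_k/4$. By \eqref{dec}, if $\e$ is small then $C_1\kappa<\delta_k/4$ for every $k$. By \eqref{inv}, with the two curves interchanged, $\chi=\Gamma_k^{-1}\circ\Gamma_{k+1}$ maps $\overline B_{R_{k+1}}$ into $B_r$ and $|\chi(w)-w|\le2\kappa$. Also $\chi'=\Gamma_{k+1}'/(\Gamma_k'\circ\chi)=1+O(\kappa)$. Let $\tilde\omega=\omega_k-c_kw^k$. Since
$$W_{k+1}=\big(W_k-(v_{k+1}-v_k)\circ\Gamma_k\big)\circ\chi,$$
Proposition \ref{comp} gives
$$\omega_{k+1}=\chi'\cdot(\tilde\omega\circ\chi)+O\Big(\frac{\eta\e_k}k+\kappa^2\Big)\qquad\hbox{on }\overline B_{R_{k+1}} .$$
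By Lemma \ref{schwarz}, $\|W_k\|_{L^2(B_{R_k})}\le C\e_k$. So Lemma \ref{int} and \eqref{I1} give
\begin{equation}\label{hol}
\|\omega_k\|_{C^{0,1/2}(B_r)}+\|\tilde\omega\|_{C^{0,1/2}(B_r)}\le Ck^4\e_k .
\end{equation}
It follows that $|\chi'\cdot(\tilde\omega\circ\chi)-\tilde\omega|\le Ck^4\e_k\kappa^{1/2}$, and therefore
$$[\omega_{k+1}]_{R_{k+1}}\le[\tilde\omega]_{R_{k+1}}+\frac{C\eta}k\e_k+Ck^6\e_k^{3/2}.$$
We bound the first term by Lemma \ref{schwarz}, and we use $(1-\delta_k)^k\le e^{-1/(4\sqrt k)}\le1-\frac1{8\sqrt k}$. We get
$$[\omega_{k+1}]_{R_{k+1}}\le\Big(1-\frac1{8\sqrt k}+\frac{C\eta}k+Ck^6\e_k^{1/2}\Big)\e_k,$$
with $C$ independent of $k$, $\eta$ and $\e$. We first fix $\eta$ so that $C\eta\le\frac1{32}$. By \eqref{dec} we can then fix $\e$ so that $Ck^6\e_k^{1/2}\le\frac1{32\sqrt k}$ for all $k$. This gives $[\omega_{k+1}]_{R_{k+1}}\le\e_{k+1}$ and completes the induction.

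\medskip\noindent{\bf Conclusion.}
By \eqref{I1} and \eqref{dec}, $\gamma_k$ converges uniformly on $B_{1/2}$ to a holomorphic function $\gamma$, whose germ is in $\mathcal A$. For real $x$ with $|x|<\frac14$ we have $\nabla v_k(\Gamma_k(x))=0$, so by \eqref{hol}
$$|\Gamma_k'(x)\,u_z(\Gamma_k(x))|=|\omega_k(x)|\le Ck^4\e_k\to0 .$$
Hence $\nabla u(x,\gamma(x))=0$, which is $b)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $f_0=f(u_0)$. For $\rho>0$ set
\begin{equation}\label{scale}
u_\rho(z)=\frac{u_0-u(\rho z)}{\rho^2f_0},\qquad g(t)=\frac{f(u_0-\rho^2f_0t)}{f_0}\quad\hbox{for }|t|\le3,
\end{equation}
and extend $g$ continuously by constants. Where $|u_\rho|\le3$, the equation $-\Delta u=f(u)$ is equivalent to $\Delta u_\rho=g(u_\rho)$. Both $\sup|g-1|$ and the Lipschitz constant of $g$ tend to $0$ with $\rho$.

\medskip\noindent{\bf Proof of $i)$.}
For small $\rho$ the pair $(\rho^{-1}\gamma(\rho\,\cdot),1)$ is admissible. Proposition \ref{cauchy} gives existence, and Theorem \ref{HW} gives uniqueness.

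\medskip\noindent{\bf Proof of $ii)$.}
By \eqref{rot}, $u_\rho\to y^2/2$ in $C^2(\overline B_2)$, so Proposition \ref{main} applies to $u_\rho$ for small $\rho$. In case $a)$ we scale back and obtain \eqref{exp} with $q=k+1$, because $(\re z^q)_z=\frac q2z^{q-1}$. In case $b)$ we have $\nabla u=0$, and hence $u=u_0$, on the graph of some $\gamma\in\mathcal A$. So $u=v_\gamma$ by $i)$.

\medskip\noindent{\bf Proof of $iii)$.}
We use a truncated logarithmic kernel, as in Bers \cite{B}. Since the statement is local, we may assume that $f$ is globally Lipschitz. Consider the Banach space of real continuous functions $h$ on $\overline B_\rho$ with $\|h\|_*=\sup|z|^{-q}|h(z)|<\infty$. Integrating with respect to area, set
$$\mathcal Nh(z)=\frac1{2\pi}\int_{B_\rho}\Big(\log\Big|1-\frac z\xi\Big|+\re\sum_{j=1}^q\frac{z^j}{j\xi^j}\Big)h(\xi)\,d\xi .$$
Then $\Delta\mathcal Nh=h$ weakly, $\mathcal Nh(0)=0$ and
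$$(\mathcal Nh)_z=\frac{z^q}{4\pi}\int_{B_\rho}\frac{h(\xi)}{\xi^q(z-\xi)}\,d\xi .$$
So $|\nabla\mathcal Nh|\le C\rho|z|^q\|h\|_*$ and $\|\mathcal Nh\|_*\le C\rho^2\|h\|_*$. For small $\rho$ the map
$$h\mapsto A\re(z^q)+\mathcal N\big(f(v_\gamma)-f(v_\gamma+h)\big)$$
is a contraction. Its fixed point $h$ is $C^1$, so $\Delta h$ is locally Lipschitz and $h\in C^2(B_\rho)$. Then $u=v_\gamma+h$ is a solution and satisfies \eqref{exp}.
\end{proof}

\begin{remark}\label{alln}
If $f(u_0)=0$, the last argument applies with the constant $u_0$ in place of $v_\gamma$. It produces case $i)$ of Theorem \ref{T1} for every $n\ge3$.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We assume \eqref{rot}.

\medskip\noindent{\bf The case $\sigma=0$.}
The function $W=u-u(0)$ satisfies the assumptions of Theorem \ref{HW}, and its gradient and Hessian vanish at $0$. After a rotation and a dilation, $W=\re(z^n)+\mathcal R$ with $n\ge3$, $\mathcal R=o(|z|^n)$ and $\nabla\mathcal R=o(|z|^{n-1})$. The map
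$$X+iY=z\,(1+z^{-n}\mathcal R)^{1/n}$$
is $C^1$ near $0$, and its differential at $0$ is the identity. Moreover $\re\big((X+iY)^n\big)=W$.

\medskip\noindent{\bf The case $\sigma\ne0$.}
By \eqref{scale} we may assume $u(0)=0$ and $u_{yy}(0)=1$. Near $0$ the set $\{u_y=0\}$ is a $C^1$ graph $y=p(x)$ with $p(0)=p'(0)=0$. Let $h(x)=u(x,p(x))$, so that $h'(x)=u_x(x,p(x))$. By Taylor's formula $u=h(x)+Y^2$, where
$$Y=(y-p)\sqrt U,\qquad U=\int_0^1(1-t)\,u_{yy}\big(x,p+t(y-p)\big)\,dt,\qquad U(0)=\frac12 .$$
Off the graph of $p$ we have
$$\nabla Y=\frac{\nabla u(x,y)-\nabla u(x,p)}{2Y}=\frac1{2\sqrt U}\int_0^1\nabla u_y\big(x,p+t(y-p)\big)\,dt .$$
The right-hand side is continuous across the graph. So $Y$ is $C^1$ and $\nabla Y(0)=(0,1/\sqrt2)$.

We now use Theorem \ref{T2}. If $u=v_\gamma$, then $p=\gamma$ and $h=0$, and $iii)$ holds with $X=x$. Otherwise \eqref{exp} holds. At the point $(x,p(x))$, the equation $u_y=0$ shows that $|\partial_yv_\gamma|$ is at most a constant times $|x|^{q-1}$. Since $\nabla v_\gamma$ vanishes at $(x,\gamma(x))$, \eqref{hess} gives the same bound for $|p-\gamma|$, and then $\partial_xv_\gamma(x,p(x))=o(|x|^{q-1})$. Therefore
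$$h'(x)=qAx^{q-1}+o(|x|^{q-1}),\qquad h(x)=Ax^q+o(|x|^q).$$
Set $X=x\,|h(x)/x^q|^{1/q}$. For $x\neq0$ we have $X'=Xh'/(qh)$, which tends to $|A|^{1/q}$ as $x\to0$. So $(X,Y)$ are $C^1$ coordinates, and $u=Y^2+\sgn(A)X^q$.

If $f\in C^\infty$, then $u,p,h,U$ are smooth, and in the last case so is $h/x^q$. Hence $X$ and $Y$ are smooth.
\end{proof}

\section{The critical set and some examples}\label{s5}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
If $u$ were equal to a constant $u_0$ on a disc, we would have $f(u_0)=0$ and then $u\equiv u_0$ by Theorem \ref{HW}. So Theorem \ref{T1} applies at every degenerate critical point. Near any critical point the critical set is therefore either that point alone or a regular analytic arc through it. Since the critical set is closed in $\Omega$, the first claim follows.

Inequality \eqref{loj} is invariant under $C^1$ changes of coordinates, up to the value of $c$. It holds with $q=2$ at nondegenerate points and in case $iii)$, and with $q=n$ in case $i)$. In case $ii)$ it follows from $|\sigma Y^2\pm X^q|^{1-1/q}\le|Y|+|X|^{q-1}$ for $|Y|\le1$.
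\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C2}]
Since $f(0)\ge0$, we have $-\Delta u+Ku\ge0$ for some $K>0$. By the Hopf Lemma $\nabla u\ne0$ on $\partial\Omega$. So the critical set is a compact subset of $\Omega$, and the first claim follows from Corollary \ref{C1}.

Let $\Omega$ be simply connected and $f\ge0$. A Jordan curve of critical points would bound a domain $D\subset\Omega$, and $\int_Df(u)=-\int_{\partial D}\partial_\nu u=0$. Then $f(u)=0$ on $\overline D$. This is impossible, because by Theorem \ref{T1} we have $f(u)\ne0$ at every nonisolated critical point.
\end{proof}

We close with two examples. In both $f$ is smooth and, as in \cite{G}, $n-1$ is the order of vanishing of $u_x$ at $0$.

\begin{example}\label{ex1}
Let $f(u_0)>0$, $n\ge3$ and $\gamma=x^{n-1}$. By Lemma \ref{contact}, the leading term of $v_\gamma-v_0$ is a nonzero multiple of $\im(z^n)$, and $v_0$ depends only on $y$. So $v_\gamma$ has a curve of maximum points with the prescribed value of $n$. This provides the examples of higher order asked for in Section 5 of \cite{G}.

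Now take any $q>2n-2$ in Theorem \ref{T2} $iii)$. The resulting solution has the same Taylor polynomial of degree $q-1$ as $v_\gamma$. It has an isolated maximum at $0$ if $q$ is even and $A<0$, and an isolated saddle point otherwise. Hence no expansion to an order depending only on $n$ determines the type of the critical point.
\end{example}

\begin{example}
The function
$$u=-\frac{y^2}2+\frac14\im(z^4)-\re(z^6)=-\frac12(y-x^3)^2-\frac12x^6+o(y^2)$$
solves $-\Delta u=1$ and has a strict maximum at $0$, with $n=4$ and $\partial_x^4u(0)=0$. So the strict inequality $\partial_x^nu(0)<0$ for even $n$, stated in Theorem 1.2 of the June 2018 arXiv version of \cite{G}, can fail. Likewise, Example \ref{ex1} shows that $n$ need not be odd at a nonisolated maximum point, as stated in Proposition 1.5 of that version. Neither statement was used above.
\end{example}

\end{document}
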